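\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbf T}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Curvature blow-up rate of K\"ahler-Ricci flow on Fano $\mathbf G$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that along the normalized K\"ahler-Ricci flow on any Fano $\bG$-manifold, with $\bK\times\bK$-invariant initial metric, the maximum of the curvature is $e^{(\kappa+o(1))t}$. The exponent $\kappa$ is computed from the moment polytope by finitely many convex minimizations. We also determine the torus translations which produce the horosymmetric limit of Tian and Zhu, up to an error $O(\sqrt t)$. As an application, we find the blow-up rates of the type II singularities on the two K-unstable Fano ${\rm SO}_4(\mathbb C)$-manifolds.
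\end{abstract}
\maketitle

\section{Introduction}

On a Fano manifold $M$ of dimension $n$, the normalized K\"ahler-Ricci (KR) flow
\begin{align}\label{KRF}
\partial_t\omega=-{\rm Ric}(\omega)+\omega,\quad \omega(0)=\omega_0\in 2\pi c_1(M),
\end{align}
exists for all time. By the solution of the Hamilton-Tian conjecture (cf. \cite{Bam, CW2}), it converges in the Gromov-Hausdorff (GH) sense to a $\mathbb Q$-Fano variety with a singular KR soliton, and this limit does not depend on $\omega_0$ \cite{CSW, HL}. If the limit is singular, the curvature is unbounded and the flow is said to be of type II. The limit alone does not tell how fast the curvature grows.

Let $\bG$ be a connected complex reductive group with maximal compact subgroup $\bK$. A $\bG$-manifold is a smooth $\bG\times\bG$-equivariant compactification of $\bG$. The first type II flows on Fano manifolds were found in this class.

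\begin{theo}[Li-Tian-Zhu \cite{LTZ}, Tian-Zhu \cite{TZ}]\label{old}
On a Fano $\bG$-manifold without KR soliton, the flow (\ref{KRF}) is of type II. On every Fano $\bG$-manifold its GH limit is a horosymmetric variety. For $\bK\times\bK$-invariant $\omega_0$, the limit is obtained by translating the potentials by their concentration points $x_t$ in the Weyl chamber.
\end{theo}

Wang and Zhu \cite{WZ} extended the description of the limit to spherical manifolds. Li and Li \cite{LL1, LL2} computed the semistable degeneration of a spherical variety by minimizing the $H$-invariant. Miao and Tian \cite{MT} found type II flows on threefolds, and Lam \cite{Lam} recently obtained the asymptotics of the flow on K-semistable manifolds with smooth limit. To our knowledge, the rate of blow-up has not been determined for any type II flow on a Fano manifold. In this paper we determine it for all Fano $\bG$-manifolds.

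We need some notation. Let $\bT$ be a maximal torus, $\fa$ the real span of its cocharacters, $\fa_+$ the open Weyl chamber, $\Phi_+$ the set of positive roots and $2\rho$ their sum. Let $P\subset\fa^*$ be the moment polytope of $-K_M$. Its dominant part is $P_+=\bigcap_j\{\ell_j\ge0\}$, where $j$ runs over the facets and $\ell_j$ is affine with linear part $\nu_j\in\fa$. A facet is either a \emph{wall}, labelled by a simple root $\alpha$, with $\ell_\alpha=\la y,\alpha^\vee\ra$, or an \emph{outer facet}, with $\nu_j$ primitive. The number $b_j=\ell_j(2\rho)$ is $2$ for a wall and $1$ for an outer facet. Let $\mu$ be the probability measure on $P_+$ proportional to $\pi(y)dy$, where $\pi(y)=\prod_{\beta\in\Phi_+}\la y,\beta^\vee\ra^2$. As in \cite{LL1}, let $Y$ be the unique minimizer on $\overline{\fa_+}$ of the strictly convex proper function
$$\mathcal H(z)=\log\int_{P_+}e^{\la z,y-2\rho\ra}d\mu .$$

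Call a set $S$ of facets \emph{incident} if they have a common point. The walls in $S$ generate a set $\Phi_S^+$ of positive roots, and $\pi_S=\prod_{\beta\in\Phi_S^+}\la y,\beta^\vee\ra^2$ is a polynomial in $(\ell_j)_{j\in S}$. For $\xi=\sum_{j\in S}\xi_j\nu_j$ put
$$\Psi_S(\xi)=\sum_{j\in S}b_j\xi_j+\log\int_{\mathbb R_+^S}e^{-\sum\xi_j\ell_j}\pi_S\,d\ell .$$
This function is finite exactly when all $\xi_j>0$, and there it is strictly convex and proper. A wall $\alpha$ is \emph{closed} at $x\in\overline{\fa_+}$ if $\alpha(x)=0$, and \emph{open} otherwise. Set
$$\mathcal C(S,x)=\{\xi~|~\xi_j>0 \text{ for } j\in S,~\alpha(\xi)\le0\text{ for all walls }\alpha\in S\text{ closed at }x\}.$$
If this cone is not empty, $\xi(S,x)$ denotes the minimizer of $\Psi_S$ on it, with $\xi(\emptyset,x)=0$. An \emph{admissible path} on $[0,s^*]$ consists of a continuous curve $x(s)\in\overline{\fa_+}$ and a non-increasing, right-continuous family of incident sets $S(s)$, such that $\mathcal C(S(s),x(s))\ne\emptyset$ for all $s$ and
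$$x(0)=Y,\qquad \frac{d^+x}{ds}=-\xi(S(s),x(s)).$$
Such paths are piecewise linear with a bounded number of pieces (Lemma \ref{paths}). With $\sup\emptyset=0$, we define
$$\kappa(M)=\sup\{s^*~|~\text{for some admissible path, }S(s^*)\text{ contains a wall open at }x(s^*)\}.$$

Our main theorem is the following.

\begin{theo}\label{main}
Let $M$ be a Fano $\bG$-manifold and let $\omega(t)$ solve (\ref{KRF}) with $\bK\times\bK$-invariant initial metric. Then:

1) The concentration points satisfy $x_t=tY+O(\sqrt t)$.

2) The curvature satisfies
$$\lim_{t\to\infty}\frac1t\log\max_M|\Rm(\omega(t))|=\kappa(M).$$

3) We have $\frac13\max_\alpha\alpha(Y)\le\kappa(M)\le C_M\max_\alpha\alpha(Y)$, the maxima being over the simple roots. Thus the curvature grows exponentially if and only if $Y$ is not central.
\end{theo}

For the unnormalized flow with singular time $1$, part 2) reads $\max|\Rm|=(1-t)^{-1-\kappa(M)+o(1)}$. The two ${\rm SO}_4(\mathbb C)$-manifolds of \cite{LTZ} have
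$$P_+=\{0\le a\le3,~0\le b\le B(a)\},\quad B(a)=6-a~\text{ or }~B(a)=\min\{6-a,10-3a\},$$
where $a,b$ are the functions $\ell_\alpha$ of the two simple roots.

\begin{cor}\label{so4}
For these two manifolds, $\kappa(M)$ is the unique real solution of
\begin{align}\label{root}
\int_0^3(a-2)a^2B(a)^3e^{\kappa a}da=0.
\end{align}
Numerically, $\kappa\approx0.096$ and $\kappa\approx1.14$, respectively.
\end{cor}

\begin{rem}
The error term in 1) is new, but the leading term is the one predicted by \cite{CSW, HL, LL1}. The main result is 2). We expect 2) to hold for every initial metric in $2\pi c_1(M)$. We do not prove this: our argument uses the invariance of $\omega_0$ throughout. Nor do we treat general horosymmetric manifolds.
\end{rem}

The picture behind $\kappa$ is as follows. At scale $e^{-st/2}$ around a point, $\omega(t)$ should look like a flat factor times a Calabi-Yau cone with moment cone $\mathbb R_+^{S(s)}$ and Reeb vector $\xi(S(s),x(s))$. The minimization of $\Psi_S$ is the volume minimization of Martelli-Sparks-Yau \cite{MSY}, studied for spherical cones by Nghiem \cite{Ng}. That bubbling scales should be governed by successive minimizations of this kind is suggested by \cite{BS, Sun}. Delcroix \cite{Del2} found Stenzel bubbles for conical K\"ahler-Einstein metrics in rank one, and anticipated them for the flow. Our proof does not construct the cones or the bubbles. We prove part 1) by an entropy argument in Section 3. In Section 4 we establish two-sided bounds for the metric on all of $M$, including the region where the curvature blows up. In Section 5 we run the entropy argument again, with the logarithm of the scale in place of time, and deduce part 2).

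\section{$\bK\times\bK$-invariant metrics on $\bG$-manifolds}

We write $f\asymp g$ if $cg\le f\le Cg$. Constants are independent of $t$ and of the points considered. We ignore the universal factors between Riemannian and Hermitian norms.

\subsection{The polytope}
Two facets are \emph{adjacent} if one is a wall $\alpha$ and the other, $j$, has $\alpha(\nu_j)\neq0$. In this case $\alpha(\nu_j)<0$. The connected components of an incident set are called its \emph{blocks}.

\begin{lem}\label{blocks}
The polytope $P_+$ is simple. Each block of an incident set $S$ is either a \emph{Dynkin block}, which consists of walls, or a \emph{matrix block}, which has normals
$$\nu_1=n_1-n_2,~\dots,~\nu_{m-1}=n_{m-1}-n_m,~\nu_m=n_m\quad(m\ge1),$$
the last one alone being outer. The vectors $n_k$ of all matrix blocks of $S$ are part of a basis of the cocharacter lattice.
\end{lem}

\begin{proof}
The closure of $\bT$ is a component of the fixed locus of $\bT$ acting by conjugation. So it is smooth, and $P$ is Delzant. Let $y\in P_+$. The normals $n_k$ of the facets of $P$ through $y$ are part of a lattice basis, and the stabilizer of $y$ in the Weyl group permutes them. A reflection $s_\alpha$ in this stabilizer either fixes all $n_k$, or interchanges exactly two of them, and then $\alpha^\vee=\pm(n_k-n_l)$. Roots of the first kind are orthogonal to roots of the second kind. The former give the Dynkin blocks. Each orbit of normals gives a system of type $A_{m-1}$ and one outer facet, that is, a matrix block. The resulting normals are linearly independent.
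\end{proof}

A nonzero positive combination of simple coroots cannot be antidominant on its support. Hence
\begin{align}\label{empty}
\mathcal C(S,x)=\emptyset\ \text{ if all walls of some Dynkin block of $S$ are closed at $x$.}
\end{align}

\begin{lem}\label{paths}
An admissible path is determined by $S(\cdot)$ and is piecewise linear with a bounded number of pieces. Moreover, part 3) of Theorem \ref{main} holds, given part 2).
\end{lem}

\begin{proof}
Let $s$ be slightly larger than $s_0$, and $S=S(s_0)$. The mean velocity $\eta=(x(s_0)-x(s))/(s-s_0)$ satisfies $\alpha(\eta)\le0$ for every wall closed at $x(s_0)$. No other wall is closed on $[s_0,s]$, so $\Psi_S(\eta)\le\Psi_S(\xi(S,x(s_0)))$ by convexity. Hence $\eta=\xi(S,x(s_0))$, which gives uniqueness.

The minimizer $\xi$ is characterized by $\nabla\Psi_S(\xi)=-\sum c_\alpha\alpha$ with $c_\alpha\ge0$, the sum being over closed walls with $\alpha(\xi)=0$. These walls are still closed at the end of a linear piece. So at a corner where $S$ does not change, the minimum of $\Psi_S$ increases strictly. It takes finitely many values, and this bounds the number of pieces.

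For $S=\{\alpha\}$ with $\alpha$ open, $\xi=\frac32\alpha^\vee$ and $\alpha(\xi)=3$. This gives the lower bound in 3).

For a matrix block, the gradient of $\sum e^{x_k}$ carries the measure $e^{-\sum e^{x_k}+\la b,x\ra}\prod_\beta(1-e^{-\beta(x)})^2dx$ on the chamber to $e^{-\la\sum n_k,y\ra}\pi_S\,dy$. Integration by parts, as in (\ref{bary}) below, shows that at $\xi^0=\sum n_k$ we have $\nabla\Psi_S=-\sum c_\alpha\alpha$ with \emph{all} $c_\alpha>0$. Also $\alpha(\xi^0)=0$. By this and (\ref{empty}), once all walls in $S(s)$ are closed, they stay closed.

Now consider a linear piece, with velocity $-\xi$, inside which some wall of $S$ is open. If $\alpha(\xi)\le0$ for all walls of $S$, then $S$ has only matrix blocks and $\xi$ is the sum of their vectors $\xi^0$. This is impossible, because $c_\alpha=0$ for an open wall. So some $\alpha(x(s))$ decreases at a definite rate, and the piece has length at most $C\max\alpha(x)$, evaluated at its starting point. The upper bound in 3) follows.
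\end{proof}

\subsection{Invariant metrics}
We refer to \cite{AK, Del1, Tim} for the following facts. Let $\Omega$ be an invariant holomorphic volume form on $\bG$. An invariant metric $\omega\in2\pi c_1(M)$ is the curvature of a Hermitian metric on $-K_M$, and $\omega=\sqrt{-1}\partial\bar\partial\psi$ on $\bG$ with $\psi=-\log|\Omega^{-1}|^2$. We write $\psi(x)$ for the value at $\exp(x/2)$, $x\in\fa$. Thus our $x$ is twice that of \cite{TZ}. The function $\psi$ is convex and Weyl-invariant, and $y=\nabla\psi$ maps $\fa_+$ diffeomorphically onto the interior of $P_+$. Let $u$ be its Legendre transform.

We call $\exp(x/2)$, $x\in\fa_+$, a \emph{radial point}. The radial points form a submanifold orthogonal to the $\bK\times\bK$-orbits, with metric $H=\nabla^2\psi$, which meets each principal orbit once. Hence if $p$ is radial and $q$ lies in a principal orbit, the radial point of that orbit is at distance at most $d(p,q)$ from $p$.

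Let $X^L_\beta,X^R_\beta$ be the left and right root vector fields. At a radial point, $\mathfrak t^{\mathbb C}$, $X^L_{-\beta}$ and $X^R_\beta$ $(\beta\in\Phi_+)$ are mutually orthogonal and span the tangent space, and
\begin{align}\label{sigma}
|X^L_{-\beta}|^2=|X^R_\beta|^2=\sigma_\beta:=\frac{\la y,\beta^\vee\ra}{1-e^{-\beta(x)}},\qquad |X^L_{\beta}|^2=|X^R_{-\beta}|^2=e^{-\beta(x)}\sigma_\beta .
\end{align}
Formula (\ref{sigma}) holds at $\exp(x/2)$ whenever $\beta(x)>0$. For an outer facet we put $\sigma_j=\ell_j(y)$. So $\sigma_j\ge\ell_j$ for every facet. If $h$ is a Ricci potential, then
\begin{align}\label{MA}
\det H\prod_{\beta\in\Phi_+}\sigma_\beta^2={\rm const}\cdot e^{\la2\rho,x\ra-\psi-h}.
\end{align}

For a character $\chi$, let $f^\chi(u^-gu^+)=\chi(g)$, $g\in\bT$, on the big cell $\mathbf U^-\bT\mathbf U^+$. We use this notation for real $\chi$ as well. The complement of the big cell in $M$ is a union of prime divisors $D_j$ indexed by the facets of $P_+$. For $y\in P_+$, the section $f^y\Omega^{-1}$ has divisor $\sum\ell_j(y)D_j$. Put
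$$Q_y=\psi-\log|f^y|^2+u(y).$$
A highest weight matrix coefficient is bounded by the operator norm. Therefore
\begin{align}\label{Q}
Q_y\ge0,\qquad \Delta Q_y\le C\ \text{ on }M,\qquad Q_{y(q)}(q)=0\ \text{ for radial }q .
\end{align}
Also $Q_y$ is convex in $y$.

\subsection{Estimates along the flow}
Normalize $h$ by $\int e^hd\mu=1$, and $\psi$ by $\partial_t\psi=-h$. Then $\partial_tu=h$ as a function of $y$. We use the following known results, valid for all $t\ge0$ and $r\le1$.
\begin{itemize}
\item[(F1)] The diameter, $|h|$, $|\nabla h|$ and the scalar curvature are bounded, and ${\rm vol}\,B(p,r)\asymp r^{2n}$ (Perelman, see \cite{ST}; Zhang \cite{Zh}).
\item[(F2)] The scale-invariant $L^2$ Poincar\'e inequality holds on balls, with a uniform constant \cite{TZh}.
\item[(F3)] For each $\epsilon>0$ there is $\delta>0$ such that the points of $B(p,r)$ with curvature radius at most $\delta r$ have volume at most $\epsilon r^{2n}$ \cite[Theorem 1.7]{Bam}.
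\item[(F4)] For fixed $m$, holomorphic sections of $-mK_M$ satisfy $|\nabla s|\le C\sup_M|s|$ \cite{CW1}.
\end{itemize}
By (F1) and (F2), Moser iteration gives the mean value, weak Harnack and Harnack inequalities with uniform constants (cf. \cite{SC}). For $|\Delta f|\le C$, or the corresponding one-sided bounds, they hold with an error $Cr^2$.

Let $\Theta$ be a local holomorphic tensor field. In the Bochner formula for $|\Theta|^2$, substitute ${\rm Ric}=\omega+\sqrt{-1}\partial\bar\partial h$ and move one derivative off $h$. This gives $\Delta|\Theta|^2\ge-C|\Theta|^2-{\rm div}\,V$ with $|V|\le C|\Theta|^2$. Hence, with $B_r=B(p,r)$ and $m_r=\sup_{B_r}|\Theta|^2$,
\begin{align}\label{moser}
m_r\le C\fint_{B_{2r}}|\Theta|^2,\qquad \fint_{B_r}(m_{4r}-|\Theta|^2)\le C(m_{4r}-m_r+rm_{4r}).
\end{align}
With the Caccioppoli inequality, we get $\sup_{B_r}|dF|\le Cr^{-1}\sup_{B_{2r}}|F|$ for holomorphic $F$. The Hamiltonian $\theta$ of a fixed $X\in\mathfrak k\times\mathfrak k$ is bounded and solves $\Delta\theta+\la\partial\theta,\partial h\ra+\theta=0$. So in the same way
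\begin{align}\label{ham}
|X|+|\Delta\theta|\le C,\qquad\sup_{B_r}|X|\le C(r^{-1}{\rm osc}_{B_{2r}}\theta+r).
\end{align}

\section{Reduced K\"ahler-Ricci flow}

Let $J(x)=e^{\la2\rho,x\ra}\prod_{\beta\in\Phi_+}(1-e^{-\beta(x)})^2$ and $F(t)=\log\int_{\fa_+}e^{-\psi}Jdx$. The function $V=\psi-\log J+F$ is convex. By (\ref{MA}), $\nabla\psi$ carries the probability measure $dm=e^{-V}dx$ to $e^hd\mu$. As in \cite{TZ}, the \emph{concentration point} $x_t$ is the minimum point of $V$. Integration by parts gives
\begin{align}\label{bary}
\int ye^hd\mu=\int\nabla\log J\,dm=2\rho+\sum_{\beta\in\Phi_+}c_\beta\beta,\qquad c_\beta=\int\frac{2\,dm}{e^{\beta(x)}-1}>0 .
\end{align}

The next proposition is a form of the estimates in \cite{WxZ, Del1, TZ}. We include a short proof.

\begin{prop}\label{C0}
There are constants $a_t$ such that
$$\sup_{P_+}|u-\la x_t,y\ra-a_t|\le C,\qquad|F(t)-a_t-\la2\rho,x_t\ra|\le C.$$
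\end{prop}

\begin{proof}
By (\ref{bary}) the $c_\beta$ are bounded, so $\int|\nabla V|dm\le C$. Thus all one-dimensional marginals of $m$ have bounded density, and the covariance matrix $A^2$ of $m$ is bounded below. An isotropic log-concave density is at most $Ce^{-c|x|}$, and so has bounded total variation. Hence $\int|A\nabla V|dm\le C$, and $E=\{|A\nabla V|\le2C\}$ has $m(E)\ge\frac12$. Since $\nabla^2V\ge\nabla^2\psi$,
$$C(\det A)^{-1}\ge|\nabla V(E)|\ge|\nabla\psi(E)|\ge c\,m(E).$$
So $A\asymp{\rm Id}$. It follows that $V(x_t)=O(1)$ and $V\ge c|x-x_t|-C$.

Therefore $\int|\nabla u-x_t|^pd\mu\le C_p$ for all $p$. A small negative power of $\pi$ is integrable, so the same holds for Lebesgue measure. Morrey's inequality gives the first estimate, and hence $\psi(x_t)=-a_t+O(1)$. Finally $\nabla\log J(x_t)\in P_+$, so $\beta(x_t)\ge c$ and $\log J(x_t)=\la2\rho,x_t\ra+O(1)$. Now use $V(x_t)=O(1)$.
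\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1)]
By the entropy inequality and (\ref{bary}),
$$F'(t)=\int he^hd\mu\ge\int\la Y,y\ra e^hd\mu-\log\int e^{\la Y,y\ra}d\mu\ge-\mathcal H(Y).$$
This is the lower bound for the $H$-functional (cf. \cite{DS}). So $a_t+\la2\rho,x_t\ra\ge-t\mathcal H(Y)-C$. On the other hand, $(u_t-u_0)/t$ is the time average of $h$, and Jensen's inequality gives $\int e^{(u_t-u_0)/t}d\mu\le1$. By Proposition \ref{C0},
$$\mathcal H(x_t/t)\le-t^{-1}(a_t+\la2\rho,x_t\ra)+C/t\le\mathcal H(Y)+C/t.$$
Since $\mathcal H$ is proper with positive definite Hessian and $x_t/t\in\fa_+$, we get $|x_t/t-Y|^2\le C/t$.
\end{proof}

\section{Global $C^2$-estimate}

In this section $p$ is a radial point, and $\sigma_j=\sigma_j(p)$ unless another point is indicated.

\subsection{Upper bounds for Killing fields}

\begin{lem}\label{speed}
Let $\bK'$ be a fixed connected semisimple compact subgroup of $\bK\times\bK$. If $q_0\in M$ and ${\rm diam}(\bK'q_0)\le r$, then $|X|\le Cr$ on $B(q_0,r)$ for all unit vectors $X\in\mathfrak k'$.
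\end{lem}

\begin{proof}
Let $N(r)=r^{-1}\sup|X|$, the supremum being over $B(q_0,r)$ and unit $X$. Increase $r$ so as to maximize $N=N(r)$. By (\ref{ham}) we may assume that $r$ is small, and we rescale so that $r=1$. Then $|X|\le3N$ on $B(q_0,3)$. By (\ref{moser}) and (F3), there are a unit $X$ and a point $q\in B(q_0,2)$ of curvature radius at least $c$ with $|X|(q)\ge cN$. Near $q$, the Killing equation bounds $X/N$ in $C^1$. So there are functions $\chi_1,\chi_2$, supported near $q$ and uniformly bounded in $C^1$, with $\int\chi_2X\chi_1\ge cN$.

Let $E$ be the span of the Dirichlet eigenfunctions of $\bK'B(q_0,3)\subset B(q_0,4)$ with eigenvalue at most $\Lambda$. By (F1) and (F2), $\dim E\le C(\Lambda)$. The semisimple group $\bK'$ has finitely many representations of such dimension, so $\|Xf\|_2\le C(\Lambda)\|f\|_2$ on $E$. Write $\chi_1=f+f'$ with $f\in E$ and $\|f'\|_2\le C\Lambda^{-1/2}$. Then
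$$cN\le\int\chi_2Xf-\int f'X\chi_2\le C(\Lambda)+CN\Lambda^{-1/2}.$$
Taking $\Lambda$ large bounds $N$.
\end{proof}

The group ${\rm SU}(2)_\alpha$ has finite diameter for paths tangent to its root plane. So by (\ref{sigma}) its left and right orbits through $p$ have diameter at most $C\sqrt{\sigma_\alpha}$, and Lemma \ref{speed} applies. For an outer facet $j$, the composition of $\ell_j$ with the moment map of the left torus action is a nonnegative Hamiltonian for $\nu_j$, equal to $\sigma_j$ at $p$. By the Harnack inequality it is at most $C(\sigma_j+r^2)$ on $B(p,r)$, and (\ref{ham}) applies. Thus for every facet $j$ and every radial $q$,
\begin{align}\label{upper}
\sup_{B(p,r)}|\nu_j|\le C(\sqrt{\sigma_j}+r),\qquad\sigma_j(q)\le C(\sigma_j(p)+d(p,q)^2).
\end{align}

\begin{lem}\label{collar}
There is $\epsilon_0>0$ with the following properties.

1) If $\alpha$ is a wall with $\alpha(x(p))\le\epsilon_0$ and $j$ is adjacent to $\alpha$, then $\sigma_j\ge c\sigma_\alpha$.

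2) For $\beta\in\Phi_+$ we have $\sigma_\beta\asymp\max_{\alpha\in{\rm supp}\,\beta}\sigma_\alpha$, and $|X^{L}_{\pm\beta}|+|X^{R}_{\pm\beta}|\le C(\sqrt{\sigma_\beta}+r)$ on $B(p,r)$.
\end{lem}

\begin{proof}
1) Suppose that $\sigma_j=\delta\sigma_\alpha$ with $\delta$ small. Let $p_s=\exp((x(p)-s\nu_j)/2)$ for $0\le s\le1$. By (\ref{upper}), $d(p,p_s)\le C\sqrt{\sigma_j}$. The function $\alpha(x)$ increases along this curve, so Lemma \ref{speed}, applied at $p$ and at $p_s$, gives $\sigma_\alpha(p_s)\asymp\sigma_\alpha$. Also $|d\ell_\alpha/ds|=|H(\nu_\alpha,\nu_j)|\le C\sqrt\delta\sigma_\alpha$. At $p_1$ we have $\alpha(x)\ge1$, so
$$c\sigma_\alpha\le\ell_\alpha(p_1)\le(\epsilon_0+C\sqrt\delta)\sigma_\alpha .$$
For small $\epsilon_0$ this bounds $\delta$ below.

2) The upper bound for $\sigma_\beta$ follows from (\ref{sigma}), since $\alpha(x)\le\beta(x)$ on ${\rm supp}\,\beta$. The support is connected. If $\alpha(x)\le\epsilon_0$ on all of it, then the $\sigma_\alpha$ are comparable by 1), and the lower bound follows from (\ref{sigma}). Otherwise, by 1), the maximum is attained up to a constant at a root with $\alpha(x)>\epsilon_0$, and $\sigma_\beta\ge\ell_\alpha\ge c\sigma_\alpha$. For the last assertion, apply Lemma \ref{speed} to the group generated by the ${\rm SU}(2)_\alpha$, $\alpha\in{\rm supp}\,\beta$. Each of its elements is a product of boundedly many elements of these subgroups.
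\end{proof}

\subsection{Lower bounds}
For a vertex $v$ of $P_+$, let $I$ be the set of facets through $v$, and let $P_v=\{y\in P_+~|~\ell_i(y)\ge c_0\text{ for }i\notin I\}$. For small $c_0$ these sets cover $P_+$. From now on $y(p)\in P_v$. The estimates below hold for any fixed $c_0>0$, so they also apply at radial points near $p$. A wall $\alpha\notin I$ has $\sigma_\alpha\asymp1$ and $\alpha(x)\ge c$, and we take $\epsilon_0$ smaller than this $c$.

Let $(e_j)_{j\in I}$ be the basis dual to $(\nu_j)_{j\in I}$. Then $y=v+\sum\ell_je_j$ and $x=\sum x_j\nu_j$, with $x_j=\partial u/\partial\ell_j$. Put $w_j=\log f^{e_j}$ and $L_j=2{\rm Re}\,w_j$. At radial points $L_j=x_j$.

We first observe that there is $r_0>0$ with
\begin{align}\label{top}
Q_v\le C\ \text{ on }B(p,r_0),\qquad\text{and hence}\quad B(p,r_0)\cap D_i=\emptyset\ \text{ for }i\notin I.
\end{align}
Indeed, $y(p)+c(y(p)-v)\in P_+$. So convexity and Proposition \ref{C0} give $\la x(p)-x_t,y(p)-v\ra\le C$, and therefore $Q_v(p)\le C$. Now apply (F4) to a power of $f^v\Omega^{-1}$. We shrink $r_0$ so that $\ell_i\ge c_0/2$, $i\notin I$, at the radial points of $B(p,r_0)$.

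\begin{prop}\label{lower}
Let $j\in I$.

1) The ball $B(p,c\sqrt{\sigma_j})$ does not meet $D_j$, and $|dw_j|\le C\sigma_j^{-1/2}$ on it.

2) If $r\le r_0/20$ and $q\in B(p,r)$ is radial with $\ell_j(q)\ge\epsilon r^2$, then $\sup_{B(p,r)}L_j\le x_j(q)+C(\epsilon)$.
\end{prop}

\begin{proof}
It suffices to prove the estimates along a subsequence of an arbitrary sequence of data $(t,p,r)$. So we may assume that the ratios $\sigma_i/\sigma_j$ and $\sigma_i/r^2$ converge in $[0,\infty]$. Let $S=\{i\in I~|~\sigma_i=O(r^2)\}$. In Steps 1--3 we prove 2), assuming 1) for all $i\in I\setminus S$.

Step 1. Let $\Sigma$ be the set of values of $y$ at the radial points of $B(p,r)$. We claim that its projection to the coordinates $(\ell_j)_{j\in S}$ has measure at least $cr^{2|S|}$.

By (F3) there is a radial $q\in B(p,r/2)$ of curvature radius at least $\delta r$. Let $\fa_S$ be the span of the $\nu_j$, $j\in S$, and let $Z$ be the orbit of $q$ under the corresponding subtorus of $\bT$. By Lelong's monotonicity formula, the irreducible component of $\overline Z\cap B(q,\delta r)$ through $q$ has volume at least $cr^{2|S|}$. Its intersection with $Z$ is connected, and projects to a connected set $\Gamma\subset x(q)+\fa_S$. By the toric volume formula, the image of $\Gamma$ under $x\mapsto(\ell_j(\nabla\psi(x)))_{j\in S}$ has measure at least $cr^{2|S|}$.

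Fold $\Gamma$ into the chamber of the finite group generated by the reflections in the walls of $S$. This group acts on $(\ell_j)_{j\in S}$ preserving volume, so the measure bound persists. It remains to see that the folded set lies in $\overline{\fa_+}$, for then it represents points of $B(p,r)$. A simple root $\alpha\notin S$ which is not adjacent to $S$ is constant on the folded set. If $\alpha\notin S$ is adjacent to $S$, then $\alpha(x)>\epsilon_0$ at all radial points of $B(p,r)$, by (\ref{upper}) and Lemma \ref{collar}. The claim follows by connectedness.

Step 2. We show that, with $\bar L_j$ the mean of $L_j$ on $B(p,2r)$,
\begin{align}\label{bmo}
\fint_{B(p,2r)}|L_j-\bar L_j|\le C,\qquad j\in I.
\end{align}
For $j\notin S$ this follows from 1). By (\ref{upper}), $|\ell_i-\ell_i(p)|\le Cr(\sqrt{\sigma_i}+r)$ on $\Sigma$. So by Step 1, the convex hull of the projection of $\Sigma$ contains a cube of side $cr^2$. Thus for $j\in S$ there are $y',y''$ in the convex hull of $\Sigma$ with
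$$y'-y''=cr^2e_j+\sum_{i\in I\setminus S}\delta_ie_i,\qquad|\delta_i|\le Cr\sqrt{\sigma_i}.$$
By (\ref{Q}) and the weak Harnack inequality, $\fint_{B(p,2r)}Q_y\le Cr^2$ for $y\in\Sigma$. By convexity this holds for $y'$ and $y''$. Now $Q_{y''}-Q_{y'}=cr^2L_j+\sum\delta_iL_i+{\rm const}$, and each $\delta_iL_i$ oscillates by at most $Cr^2$. This proves (\ref{bmo}).

Step 3. By (\ref{top}), $L_j$ is subharmonic on $B(p,2r)$, so $L_j\le\bar L_j+C$ on $B(p,r)$. The function
$$\epsilon r^2(\bar L_j-L_j)-Q_{y(q)}$$
equals $-Q_{y(q)-\epsilon r^2e_j}$ up to a constant, and $y(q)-\epsilon r^2e_j\in P_+$. So its Laplacian is at least $-C$. It is at most $\epsilon r^2|L_j-\bar L_j|$, and its value at $q$ is $\epsilon r^2(\bar L_j-x_j(q))$. The mean value inequality and (\ref{bmo}) give $\bar L_j\le x_j(q)+C(\epsilon)$. This proves 2).

Step 4. We prove 1) by descending induction on the order of magnitude of $\sigma_j$. Take $r=c_1\sqrt{\sigma_j}\le r_0/20$. By the induction hypothesis, 2) holds for this $r$. If $j$ is outer, or is a wall $\alpha$ with $\alpha(x(p))>\epsilon_0$, then $\ell_j(p)\ge cr^2$ and we take $q=p$.

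Otherwise let $A$ be the connected component of $j$ in the set of walls with $\alpha(x(p))\le\epsilon_0$. By Lemma \ref{collar}, $\sigma_\alpha\asymp r^2$ on $A$. Choose $\zeta\in\fa_A$ with $\alpha(\zeta)=1$ on $A$, and let $x(q)=x(p)+s\zeta$ for a small fixed $s>0$. Then $q$ is radial and lies in $B(p,r)$. Moreover $\sigma_j(q)\asymp r^2$, and so $\ell_j(q)\ge cr^2$.

In both cases 2) gives $\sup_{B(p,r)}L_j\le L_j(p)+C$. The gradient estimate for an integral power of $f^{e_j}$ now yields 1). Once 1) is known for all $j$, Steps 1--3 give 2) for all $r$.
\end{proof}

At $p$ we have $H(\nu_j,\nu_j)\le C\sigma_j$ by (\ref{upper}), and $\partial^2u/\partial\ell_j^2=|dw_j|^2\le C/\sigma_j$. Since $\nabla^2u=H^{-1}$, we obtain the main estimate of this section.

\begin{cor}\label{C2}
On $P_v$, uniformly in $t$,
$$\nabla^2u\asymp\sum_{j\in I}\frac{d\ell_j^2}{\sigma_j}.$$
In particular, since $\sigma_j\ge\ell_j$, we have $d(q,q')^2\le C|y(q)-y(q')|$ for radial points over $P_v$.
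\end{cor}

We complete the $w_j$ to a coordinate system. For $\beta\in\Phi_+$ with ${\rm supp}\,\beta\subset I$, let $\chi=e_j$, where $j\in{\rm supp}\,\beta$ has the largest $\sigma_j$. For the other roots let $\chi=v$. In both cases $\la\chi,\beta^\vee\ra\neq0$. Put
$$z_\beta^-=X^L_\beta\log f^\chi,\qquad z_\beta^+=X^R_{-\beta}\log f^\chi .$$
These functions are bounded on $B(p,c\sqrt{\sigma_\beta})$, by Lemma \ref{collar} and Proposition \ref{lower}, or by (F4) and (\ref{top}). Hence, after shrinking $c$,
\begin{align}\label{z}
|dz^\pm_\beta|\le C\sigma_\beta^{-1/2}\quad\text{on }B(p,c\sqrt{\sigma_\beta}).
\end{align}
Each $z_\beta^\pm$ is a polynomial on $\mathbf U^\pm$, homogeneous for $\bT$, whose linear term is a nonzero multiple of the root coordinate. So they are related to the root coordinates by a triangular change of variables. The wedge product $\Omega_0$ of all $dw_j,dz_\beta^\pm$ is therefore a constant multiple of $f^{-2\rho}\Omega$. It has no zeros, and has a pole of order $b_j$ along $D_j$. At radial points,
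\begin{align}\label{omega0}
|\Omega_0|^{-2}\asymp\prod_{j\in I}\sigma_j\prod_{\beta\in\Phi_+}\sigma_\beta^2 .
\end{align}

\section{Proof of Theorem \ref{main}}

It remains to prove part 2).

\subsection{The path of a sequence of points}
Let $t=t_k\to\infty$ and let $p=p_k$ be radial points with $y(p)\in P_v$. We pass to subsequences freely, and assume that
$$s_j=\lim_k\big(-t^{-1}\log\sigma_j(p)\big)\in[0,\infty]$$
exists for $j\in I$. Put $S(s)=\{j\in I~|~s_j>s\}$. Fix $\tau_0$ large. For $\tau\ge\tau_0$, let $q^\tau$ be the radial point over $y(p)+e^{-\tau}\sum_{j\in I}e_j$, and let $X(\tau)=x(q^\tau)$. By Corollary \ref{C2} and (\ref{upper}),
\begin{align}\label{X}
d(p,q^\tau)\le Ce^{-\tau/2},\quad\sigma_j(q^\tau)\asymp\sigma_j(p)+e^{-\tau},\quad|X_j'(\tau)|\le C(1+e^\tau\sigma_j(p))^{-1/2}.
\end{align}
By Proposition \ref{C0}, $X(\tau_0)=x_t+O(1)$. So along a subsequence $X(st)/t$ converges to a Lipschitz curve $x(s)\in\overline{\fa_+}$ with $x(0)=Y$. Its $j$-th coordinate is constant for $s\ge s_j$.

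\begin{prop}\label{track}
The pair $(x(s),S(s))$ is an admissible path on every interval $[0,s^*]$.
\end{prop}

\begin{proof}
Let $0<s_0<s_1$, and suppose that $S(s)=S\ne\emptyset$ near $[s_0,s_1]$. Let $A$ be a set of walls in $S$ containing all those which are closed somewhere on $x([s_0,s_1])$. We shall prove that $\bar\eta=(x(s_0)-x(s_1))/(s_1-s_0)\in\fa_S$ satisfies
\begin{align}\label{key}
\Psi_S(\bar\eta)\le C,\qquad\Psi_S(\bar\eta)\le\Psi_S(\xi)\ \text{ whenever }\alpha(\xi)\le0\text{ for all }\alpha\in A .
\end{align}
By lower semicontinuity, (\ref{key}) then also holds when $s_0$ is $0$ or a jump of $S(\cdot)$. For $s_1$ close to $s_0$ we may take for $A$ the walls of $S$ closed at $x(s_0)$. Then $\bar\eta\in\mathcal C(S,x(s_0))$, and (\ref{key}) says that $\bar\eta=\xi(S,x(s_0))$. This is the proposition.

Step 1. We single out the scales at which the directions outside $S$ have almost constant volume. Let $\Theta$ be the wedge product of the fields
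$$\sigma_j(p)^{-1/2}\nu_j\ \ (j\in I\setminus S),\qquad\sigma_\beta(p)^{-1/2}X^L_{-\beta},~\sigma_\beta(p)^{-1/2}X^R_\beta\ \ (\beta\in\Phi_+\setminus\Phi_S^+).$$
The function $m(\tau)=\sup_{B(p,e^{-\tau/2})}|\Theta|^2$ is non-increasing. For $\tau/t$ near $[s_0,s_1]$ we have $m(\tau)\asymp1$, by (\ref{upper}), Lemma \ref{collar} and Corollary \ref{C2}. Fix $T>1$, and call $\tau\in[s_0t,s_1t]\cap T\mathbb Z$ \emph{good} if
$$m(\tau-t^{1/3})-m(\tau+t^{1/3})\le t^{-1/3}.$$
All but $O(t^{2/3})$ of these $\tau$ are good.

Take any sequence of good $\tau=\tau_k$, and put $r=e^{-\tau/2}$. By (\ref{moser}), for each fixed $R$,
\begin{align}\label{L1}
\fint_{B(p,Rr)}\big||\Theta|^2-m(\tau)\big|\to0 .
\end{align}
Let $y^0$ be $y(p)$ with its $S$-coordinates replaced by $0$. For $y'$ in the open orthant $\mathbb R_+^S$, let $q(y')$ be the radial point over $y^0+r^2\sum_{j\in S}y_j'e_j$. By Corollary \ref{C2} and (\ref{upper}),
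\begin{align}\label{sig}
d(p,q(y'))^2\le Cr^2(|y'|+o(1)),\qquad y_j'\le r^{-2}\sigma_j(q(y'))\le C(|y'|+o(1))\quad(j\in S),
\end{align}
while $r^{-2}\sigma_j(q(y'))\to\infty$ for $j\notin S$.

Let $y'$ range over a compact set. By Proposition \ref{lower}, (\ref{z}) and (\ref{omega0}), Lemma \ref{frame} of the Appendix applies on $B(q(y'),cr)$, with $\delta\asymp1$, to the coframe $\sqrt{\sigma_j}dw_j$, $\sqrt{\sigma_\beta}dz^\pm_\beta$ attached to $q(y')$. The components of $\Theta$ in this coframe are bounded holomorphic functions. So for each $\epsilon$, the oscillation of $|\Theta|^2$ on $B(q(y'),c(\epsilon)r)$ is at most $\epsilon$. With (\ref{L1}) we get
\begin{align}\label{const}
|\Theta|^2(q(y'))-m(\tau)\to0\quad\text{locally uniformly in }y'.
\end{align}

Step 2. We pass to a limit equation. Let
$$u_k(y')=r^{-2}u\Big(y^0+r^2\sum_{j\in S}y_j'e_j\Big)-\sum_{j\in S}X_j(\tau)y_j',\qquad\one=(1,\dots,1).$$
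By Corollary \ref{C2}, $\nabla u_k(\one)\to0$ and $x(q(y'))=X(\tau)+\nabla u_k(y')+o(1)$, where $\nabla u_k\in\fa_S$. Up to additive constants, a subsequence of $u_k$ converges in $C^1_{\rm loc}$ to a convex function $U$ with
\begin{align}\label{hess}
c|y'|^{-1}{\rm Id}\le\nabla^2U\le C\,{\rm diag}(1/y_j').
\end{align}
It extends continuously to the closed orthant, and we normalize $U(0)=0$.

By Jacobi's identity, the $S\times S$ minor of $\nabla^2u$ is the complementary minor of $H$ divided by $\det H$. So (\ref{MA}) gives
$$\det\nabla^2u_k={\rm const}\cdot\frac{|\Theta|^2\,\pi_S(y')\,e^{h+Q_v-\sum_{j\in I}b_jx_j}}{\prod_{\beta\in\Phi_S^+}(1-e^{-\beta(x)})^2}.$$
On compact sets of $y'$, the functions $h$, $Q_v$ and $x_j$ $(j\notin S)$ have oscillation $o(1)$. Here we use $dQ_v=\sum\ell_jdx_j$, which is bounded. Together with (\ref{const}), this gives
\begin{align}\label{limit}
J_\infty(\nabla U)\det\nabla^2U=c_\infty\pi_S,\qquad J_\infty(x')=e^{\la b,x'\ra}\prod_{\beta\in\Phi_S^+}(1-e^{-\beta(x')-d_\beta})^2 .
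\end{align}
Here $\la b,x'\ra=\sum_{j\in S}b_jx_j'$ and $d_\beta=\lim\beta(X(\tau))\in[c,\infty]$. We have $d_\beta=\infty$ unless ${\rm supp}\,\beta\subset A$. Evaluation at $\one$ shows that $c_\infty\asymp1$.

Let $\tilde\sigma_j=\lim r^{-2}\sigma_j(q(y'))$. It equals $y_j'$ for an outer facet and $y'_\alpha/(1-e^{-\alpha(\nabla U)-d_\alpha})$ for a wall. Corollary \ref{C2} also gives
\begin{align}\label{det}
\pi_S(y')\prod_{j\in S}\tilde\sigma_j\asymp J_\infty(\nabla U(y')).
\end{align}

By (\ref{hess}), $\nabla U$ is a locally bi-Lipschitz open embedding of the orthant into the convex set $\mathcal D=\{x'\in\fa_S~|~\alpha(x')+d_\alpha>0\text{ for all walls }\alpha\in S\}$. It is onto. Indeed, suppose that $\nabla U(y')$ stays in a compact subset of $\mathcal D$. Then $y'$ is bounded by (\ref{hess}), and $\tilde\sigma_j\asymp y_j'$. So $y'$ stays away from the boundary of the orthant by (\ref{det}), and the image is closed in $\mathcal D$.

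Step 3. We repeat the argument of Section 3. Let $\phi(y')=\la y',\nabla U\ra-U$. By (\ref{hess}), $\phi\asymp|y'|$. Put $n_S=|S|+2|\Phi_S^+|$, and for $\lambda>0$ put
$$Z(\lambda)=\int e^{-\lambda\phi}\pi_S\,dy'\asymp\lambda^{-n_S},\qquad N(\lambda)=\log(\lambda^{n_S}Z(\lambda))=\log\int e^{-\lambda\phi(y'/\lambda)}\pi_S\,dy'.$$
Let $E_\lambda$ denote the mean for the measure $Z(\lambda)^{-1}e^{-\lambda\phi}\pi_Sdy'$. By (\ref{limit}), in the variable $x'=\nabla U$ this measure is proportional to $e^{-\lambda\phi}J_\infty dx'$ on $\mathcal D$, and $\nabla_{x'}\phi=y'$. As in (\ref{bary}),
$$\lambda E_\lambda[y']=b+\sum_{{\rm supp}\,\beta\subset A}c_\beta\beta,\qquad c_\beta\ge0.$$
For $\xi$ as in (\ref{key}) with $\Psi_S(\xi)<\infty$, the entropy inequality gives
$$N(\lambda)\le\log\int e^{-\la\xi,y'\ra}\pi_S\,dy'+\lambda E_\lambda\la\xi,y'\ra-\lambda E_\lambda[\phi]\le\Psi_S(\xi)+\frac{d\log Z}{d\log\lambda}.$$
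Hence the average $\bar N$ of $N$ over $0\le\log\lambda\le T$ satisfies
\begin{align}\label{Nbar}
\bar N\le C,\qquad\bar N\le\Psi_S(\xi)-n_S+C/T.
\end{align}

The functions $U_\lambda(y')=\lambda U(y'/\lambda)$ satisfy $\partial U_\lambda/\partial\log\lambda=-\lambda\phi(y'/\lambda)$. So H\"older's inequality gives
\begin{align}\label{holder}
\log\int e^{(U_{e^T}-U_1)/T}\pi_S\,dy'\le\bar N.
\end{align}
The bounds (\ref{hess}) hold for all $U_\lambda$. Taylor's formula at $\one$ therefore gives $U_\lambda(y')=\la\nabla U(\one/\lambda),y'\ra+O_R(1)$ for $|y'|\le R$. Put
$$\eta=\frac{\nabla U(\one)-\nabla U(e^{-T}\one)}T=\lim_k\frac{X(\tau)-X(\tau+T)}T .$$
At $y'=\one/\lambda$ we have $\tilde\sigma_j\asymp1/\lambda$ by (\ref{sig}), so the factors $1-e^{-\beta-d_\beta}$ are bounded below. Thus (\ref{det}) gives $\la b,\eta\ra=n_S+O(1/T)$. Let $\Psi_{S,R}$ be defined like $\Psi_S$, with the integral restricted to $|y'|\le R$. By (\ref{Nbar}) and (\ref{holder}),
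\begin{align}\label{window}
\Psi_{S,R}(\eta)\le\min\{C,\Psi_S(\xi)\}+C_R/T .
\end{align}

Step 4. The constants in (\ref{window}) do not depend on $T$ or on the chosen sequence of good $\tau$. So for large $k$, (\ref{window}) holds, with a larger $C_R$, for the $\fa_S$-component of $(X(\tau)-X(\tau+T))/T$ at every good $\tau$. These vectors are bounded, whether $\tau$ is good or not. Their average over all $\tau$ tends to $\bar\eta$, and the proportion of good $\tau$ tends to $1$. Since $\Psi_{S,R}$ is convex and continuous, (\ref{window}) holds for $\bar\eta$. Letting $T\to\infty$ and then $R\to\infty$ proves (\ref{key}).
\end{proof}

\subsection{Upper bound for the curvature}
Suppose that $\limsup t^{-1}\log\max|\Rm|>\kappa'>\kappa(M)$. Then there are $t=t_k\to\infty$ and radial points $p=p_k$ over some $P_v$ with
$$\Lambda_k:=\max_{M\times[0,t_k]}|\Rm|\ge e^{\kappa't_k},\qquad|\Rm|(p_k,t_k)\ge\Lambda_k/2.$$
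By Shi's estimates and (F1), a subsequence of $(M,\Lambda_k\omega(t_k),p_k)$ converges smoothly to a complete non-flat K\"ahler manifold.

Form the path of Proposition \ref{track}, and choose $s\in(\kappa(M),\kappa')$ different from all $s_j$. Put $S=S(s)$, $\tau=st$ and $r=e^{-\tau/2}$. By the definition of $\kappa(M)$, all walls in $S$ are closed at $x(s)$. That is,
\begin{align}\label{small}
\alpha(X(\tau))=o(t)\quad\text{for all walls }\alpha\in S.
\end{align}
By (\ref{empty}), all blocks of $S$ are matrix blocks. Fix $R$ with $q^\tau\in B(p,Rr)$. The ball $B(p,40Rr)$ meets no $D_j$ with $j\notin S$.

For each block, Lemma \ref{blocks} provides a character $\chi$ which pairs to $1$ with the first normal $\nu_1$ of the block, and to $0$ with all other $\nu_j$, $j\in S$. Then $f^\chi$ is holomorphic on this ball. By Proposition \ref{lower}, applied with $q=q^\tau$, we have $|f^\chi|^2\le Ce^{\la\chi,X(\tau)\ra}$ there.

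The weight $\chi$ defines an $m$-dimensional representation of the Levi subgroup of $S$, which is the standard one on the factor ${\rm SL}_m$ of the block. Let $F_{ab}$ be its matrix coefficients, evaluated on the Levi component of a point of the big cell. Then $F_{11}=f^\chi$, and the other $F_{ab}$ arise from $f^\chi$ by applying at most one left and one right root vector field of the block. These fields are $O(r)$ by Lemma \ref{collar}. So the gradient estimate gives $|F_{ab}|^2\le Ce^{\la\chi,X(\tau)\ra}$ on $B(p,10Rr)$. Consequently the $n$ holomorphic forms
$$\sqrt{\sigma_j(p)}\,dw_j\ (j\in I\setminus S),\quad\sqrt{\sigma_\beta(p)}\,dz_\beta^\pm\ (\beta\notin\Phi_S^+),\quad re^{-\la\chi,X(\tau)\ra/2}dF_{ab}$$
are bounded on $B(p,8Rr)$.

We compute their wedge product. Let $\Delta_1,\dots,\Delta_m$ be the leading principal minors of $(F_{ab})$. Each $\Delta_l$ is some $f^{\chi_l}$, and vanishes to order one along the $l$-th divisor of the block and along no other $D_j$, $j\in S$. The Jacobian of the Gauss decomposition of an $m\times m$ matrix, with the $\log\Delta_l$ as torus coordinates, is $\Delta_1^2\cdots\Delta_{m-1}^2\Delta_m$ up to sign. So the wedge product is a constant times $\Omega_0\prod_{\rm blocks}\Delta_1^2\cdots\Delta_{m-1}^2\Delta_m$. The zeros cancel the poles of $\Omega_0$ exactly, and the product vanishes nowhere on the ball. For each block, the weight of $\Delta_1^2\cdots\Delta_{m-1}^2\Delta_m$ differs from $m^2\chi$ by a combination of roots of the block. So by (\ref{omega0}), (\ref{X}) and (\ref{small}), the wedge product has norm at least $e^{-o(t)}$ at $q^\tau$.

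By Lemma \ref{frame}, for each $\epsilon>0$ there is a holomorphic coframe whose Gram matrix is $\epsilon$-close to the identity on a ball $B(p,e^{-o(t)}r)$. Since $s<\kappa'$, the radius of this ball is much larger than $\Lambda_k^{-1/2}$. Letting $k\to\infty$ and then $\epsilon\to0$, we obtain a unitary holomorphic coframe on the limit manifold. So the limit is flat, a contradiction.

\subsection{Lower bound for the curvature}

\begin{lem}\label{curv}
Let $q$ be a radial point over $P_v$ and $\alpha\in I$ a wall. Suppose that $\sigma_j(q)\ge c_1\sigma_\alpha(q)$ for all $j\in I$, and that $\alpha(x(q))$ is sufficiently large in terms of $c_1$. Then $|\Rm|(q)\ge c/\sigma_\alpha(q)$.
\end{lem}

\begin{proof}
Consider $\exp(aX_{-\alpha})\exp(w)\exp(bX_\alpha)$, with $x=2{\rm Re}\,w$, $\zeta=\alpha(w)$ and $E=e^{-\alpha(x)}$. A computation in ${\rm SL}_2$ shows that the potential at this point is $\psi(x+\theta\alpha^\vee)$, where
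$$e^\theta+Ee^{-\theta}=(1+|a|^2)(1+|b|^2)+2{\rm Re}(abe^{-\bar\zeta})+E .$$
Expand in $a,b$. The coefficients of $|a|^2$ and $|b|^2$ are $\sigma_\alpha$, that of $ab$ is $\sigma_\alpha e^{-\bar\zeta}$, and that of $|a|^2|b|^2$ is
$$\frac{1+E}{(1-E)^2}H(\nu_\alpha,\nu_\alpha)-\frac{4E}{(1-E)^2}\sigma_\alpha .$$
By invariance under conjugation by the compact torus, the third derivatives $\partial_a\partial_b\bar\partial_l$ of the potential vanish at $q$ unless $l$ is a torus direction. By Corollary \ref{C2}, $|d\zeta|^2\le C/\sigma_\alpha$ and $|d\sigma_\alpha|^2\le C\sigma_\alpha$, so $|\bar\partial(\sigma_\alpha e^{-\bar\zeta})|^2\le CE\sigma_\alpha$. Hence
$$R_{a\bar ab\bar b}=-H(\nu_\alpha,\nu_\alpha)+O(E\sigma_\alpha)\le-c\sigma_\alpha .$$
Dividing by $|\partial_a|^2|\partial_b|^2=\sigma_\alpha^2$ proves the lemma.
\end{proof}

The average scalar curvature is a positive constant, so the lower bound is clear if $\kappa(M)=0$. Otherwise let $(\hat x,\hat S)$ be an admissible path on $[0,s^*]$ such that $\hat S(s^*)$ contains a wall $\alpha^*$ open at $\hat x(s^*)$. Choose a vertex $v$ with $\hat S(0)\subset I$, and numbers $\hat s_j\ge0$ with $\hat S(s)=\{j~|~\hat s_j>s\}$ on $[0,s^*]$. Given any sequence $t=t_k\to\infty$, define radial points $p$ by $\ell_j(p)=c_2e^{-\hat s_jt}$ for $j\in I$, with $c_2$ small. Let $(x(s),S(s))$ be the path of a subsequence. Since $\sigma_j\ge\ell_j$, we have $s_j\le\hat s_j$.

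We claim that $S=\hat S$ on $[0,s^*]$. If not, then $s'=\min\{s_j~|~s_j<\hat s_j\}\le s^*$, and $x=\hat x$ on $[0,s']$ by Lemma \ref{paths}. Let $\alpha$ be an index with $s_\alpha=s'<\hat s_\alpha$. Then $\ell_\alpha(p)/\sigma_\alpha(p)\to0$, so $\alpha$ is a wall and $\alpha(x(p))\to0$. By Lemma \ref{collar}, $\sigma_j(p)\ge c\sigma_\alpha(p)$ for every $j$ adjacent to $\alpha$. This has two consequences.

First, if such a $j$ lies in $\hat S(s')$, then $s_j\le s'<\hat s_j$, and so $s_j=s'$. Thus the whole block of $\alpha$ in $\hat S(s')$ consists of walls with the same properties as $\alpha$. Second, $\alpha(X)$ involves only $X_\alpha$ and the adjacent $X_j$. By (\ref{X}), these have bounded variation on the range $e^{-\tau}\le\sigma_\alpha(p)$, and they tend to $x_j(p)$ as $\tau\to\infty$. So $\alpha(x(s'))=0$. Hence $\hat S(s')$ has a Dynkin block all of whose walls are closed at $\hat x(s')$. This contradicts (\ref{empty}) and proves the claim.

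Now let $q=q^{s^*t}$. By the claim and Lemma \ref{paths}, $\alpha^*(x(q))\to\infty$. By (\ref{X}), $\sigma_{\alpha^*}(q)\asymp e^{-s^*t}$ and $\sigma_j(q)\ge e^{-s^*t}$ for all $j\in I$. Lemma \ref{curv} gives $|\Rm|(q)\ge ce^{s^*t}$. The sequence $t_k$ was arbitrary, so $\liminf t^{-1}\log\max|\Rm|\ge s^*$. Taking the supremum over admissible paths completes the proof of Theorem \ref{main}. \qed

\section{Case of ${\rm SO}_4(\mathbb C)$-manifolds}

\begin{prop}\label{A1}
Suppose that all simple factors of $\bG$ have rank one. Put $d_\alpha=2$ if the wall $\alpha$ meets an outer facet adjacent to it, and $d_\alpha=3$ otherwise. Then $\kappa(M)=\max_\alpha\alpha(Y)/d_\alpha$.
\end{prop}

\begin{proof}
The function $\Psi_S$ is a sum over blocks. The block of a wall $\alpha$ is $\{\alpha\}$ or $\{\alpha,j\}$, with $j$ outer and $\alpha(\nu_j)=-1$. While $\alpha$ is open, the component of $\xi$ in this block is $\frac32\alpha^\vee$ or $\frac32\alpha^\vee+\nu_j$. So $\alpha(x(s))$ decreases at rate $3$ or $2$. Once $\alpha$ is closed, it stays closed for as long as it belongs to $S(s)$. The longest time is thus $\alpha(Y)/d_\alpha$, and it is obtained by keeping $S$ equal to a single block.
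\end{proof}

\begin{proof}[Proof of Corollary \ref{so4}]
In the coordinates $(a,b)$ we have $2\rho=(2,2)$ and $\pi=a^2b^2$. For the measure $e^{\kappa a}d\mu$, the mean of $a$ increases strictly with $\kappa$, and it equals $2$ exactly when (\ref{root}) holds. At $\kappa=0$ it is $1.959\ldots$ for the first polytope, and smaller for the second. So the solution $\kappa$ is positive. For this $\kappa$, the mean of $b$ is $\frac34$ times the mean of $B(a)$. Since $B(a)\ge6-\frac53a$ on $[0,3]$, it is at least $2$. Thus $\nabla\mathcal H(\kappa\alpha_1^\vee)$ is a nonnegative multiple of $\alpha_2$, and $Y=\kappa\alpha_1^\vee$. The wall $a=0$ meets the adjacent facet $a+b=6$. Proposition \ref{A1} gives $\kappa(M)=\alpha_1(Y)/2=\kappa$.
\end{proof}

\section{Appendix: Holomorphic coframes}

The following lemma holds along any flow (\ref{KRF}). Its proof uses the weak Harnack inequality in the manner of the Evans-Krylov estimate. What matters for us is the polynomial dependence on $\delta$.

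\begin{lem}\label{frame}
For each $\epsilon>0$ there is $N$ with the following property. Let $\eta_1,\dots,\eta_n$ be holomorphic $1$-forms on $B(p,8r)$, $r\le1$, with $|\eta_a|\le1$. Suppose that $\eta_1\wedge\dots\wedge\eta_n$ vanishes nowhere, and has norm at least $\delta\in(0,\frac12]$ at some point of $B(p,r)$. Then for some $\varrho\ge\delta^Nr$ and some constant positive Hermitian matrix $G$, the Gram matrix $\Gamma=(\la\eta_a,\eta_b\ra)$ satisfies $(1-\epsilon)G\le\Gamma\le(1+\epsilon)G$ on $B(p,\varrho)$.
\end{lem}

\begin{proof}
The function $-\log\det\Gamma$ is nonnegative, and its Laplacian is bounded by the scalar curvature. By the Harnack inequality, $\det\Gamma\ge\delta^C$ on $B(p,r)$. So the norms $\|\zeta\|_\varrho=\sup_{B(p,\varrho)}|\sum\zeta_a\eta_a|$ on $\mathbb C^n$, for $\varrho\le r$, lie between $\delta^C|\zeta|$ and $C|\zeta|$. They are monotone in $\varrho$, and the logarithm of the volume of their unit balls varies by at most $C\log(1/\delta)$.

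Given $\epsilon'>0$, the pigeonhole principle therefore gives $\varrho\in[\delta^Nr,\epsilon'r]$, with $N=N(\epsilon')$, such that $\|\zeta\|_{4\varrho}\le(1+\epsilon')\|\zeta\|_\varrho$ for all $\zeta$. Let $G$ be the mean of $\Gamma$ on $B(p,\varrho)$. By (\ref{moser}), $\Gamma\le(1+C\epsilon')G$ on $B(p,4\varrho)$. The mean of ${\rm tr}(G^{-1}\Gamma)$ on $B(p,\varrho)$ is $n$, so $G^{-1}\Gamma$ has eigenvalues $1+O(\epsilon')$ at some point of this ball. The function
$$n\log(1+C\epsilon')-\log\det(G^{-1}\Gamma)$$
is nonnegative on $B(p,4\varrho)$, has bounded Laplacian, and is $O(\epsilon')$ at that point. By the Harnack inequality it is $O(\epsilon')$ on $B(p,\varrho)$. Together with the upper bound for $\Gamma$, this proves the lemma.
\end{proof}

\end{document}
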